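\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Lo}{\mathcal L(\omega)}

\title[A multiplier for the Grushin Schr\"odinger equation]
{A one-multiplier proof of time optimal observability for the Grushin Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and Sun proved that the Grushin Schr\"odinger equation on the cylinder $(-1,1)_x\times\T_y$, with Dirichlet boundary condition, is observable from a union of horizontal strips exactly when the time exceeds the width of the largest gap between the strips. We give a short elementary proof. One bounded multiplier controls all large vertical frequencies, at all energies and with the sharp time, and Haraux's averaging in the vertical variable recovers the remaining ones. The failure of observability comes from a geometric series of Gaussians.
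\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An observability inequality bounds the size of a solution of an evolution equation by what is seen of it in a region $\omega$ during a time $T$. By duality it is a statement about controllability \cite{Li}. For the Schr\"odinger equation of an elliptic Laplacian, high frequencies travel arbitrarily fast, and every $T>0$ is sufficient under the geometric control condition \cite{Le}. On flat tori even that condition can be dropped \cite{Ha,Ja,BZ}.

In a subelliptic geometry, some high frequencies travel at bounded speed \cite{BGX}. Burq and Sun \cite{BS} showed that for the Grushin operator this produces a minimal time of observation, and they computed it. Their proof localizes the energy and then separates four regimes of the vertical frequency. These are treated by positive commutators with a second microlocalization, by propagation of semi-classical measures up to the boundary, and by a normal form leading to the observability theorem on the torus. A compactness-uniqueness argument concludes. The optimality of the time rests on asymptotics for the Dirichlet ground state of the harmonic oscillator.

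Letrouit and Sun \cite{LS} obtained resolvent estimates for more general Grushin operators by a somewhat simpler argument, which keeps the four regimes and does not give the exact time. Arnaiz and Sun \cite{AS} studied the damped wave operator through two-microlocal measures, and Fermanian Kammerer and Letrouit \cite{FL} treated quotients of groups of Heisenberg type through operator-valued measures. The purpose of this note is to prove the theorems of \cite{BS} in full using only Fourier series and integration by parts.

\subsection{Grushin Schr\"odinger equation}
Let $\T=\R/2\pi\Z$ and $\Omega=(-1,1)_x\times\T_y$. With $D_x=-i\partial_x$ and $D_y=-i\partial_y$, put
$$H=-\Delta_G=-\partial_x^2+x^2D_y^2 .$$
The equation under study is
\begin{equation}\label{eq}
i\partial_tu=Hu\ \text{ in }\R\times\Omega,\qquad u|_{x=\pm1}=0,\qquad u|_{t=0}=u_0\in L^2(\Omega).
\end{equation}
For each $n\in\Z$, the Dirichlet operator $-\partial_x^2+n^2x^2$ on $(-1,1)$ has an orthonormal basis of eigenfunctions $\varphi_{m,n}\in C^\infty([-1,1])$, with positive eigenvalues. The functions $\varphi_{m,n}(x)e^{iny}$ form an orthogonal basis of $L^2(\Omega)$ made of eigenfunctions of $H$. This defines the unitary group $e^{-itH}$, and the solution of \eqref{eq} is $u(t)=e^{-itH}u_0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$.

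\subsection{Main results}
Let $I\subset\T$ be a non-empty open set and let $\omega=(-1,1)\times I$. We denote by $\Lo$ the length of the longest arc contained in $\T\setminus I$, with $\Lo=0$ if $I=\T$. The following three theorems are due to Burq and Sun \cite{BS}. They take $I$ to be a finite union of intervals, a restriction that we shall not need.

\begin{thm}\label{thm:obs}
For every $T>\Lo$ there is a constant $C$ such that
\begin{equation}\label{obs}
\|u_0\|^2\le C\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u_0\in L^2(\Omega).
\end{equation}
\end{thm}

\begin{thm}\label{thm:control}
Let $T>\Lo$. Every $u_0\in L^2(\Omega)$ can be steered to $u(T)=0$ along the Dirichlet problem for $i\partial_tu-Hu=\mathbf 1_\omega g$, by a suitable $g\in L^2((0,T)\times\omega)$.
\end{thm}

\begin{thm}\label{thm:neg}
If $0<T\le\Lo$, then
$$\inf_{\|u_0\|=1}\int_0^T\|e^{-itH}u_0\|^2_{L^2(\omega)}\,dt=0 .$$
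\end{thm}

\begin{rem}
Several ingredients of the proofs have earlier sources. Multipliers are a classical tool for Schr\"odinger observability \cite{Ma}. The dilation field $x\partial_x+2y\partial_y$ and the inequality $|D_y|\le H$ are the basis of the half-wave analysis in \cite{BS}. Our cubic $x-x^3$ is, up to a factor, the primitive of $x^2-\frac13$ which appears in the normal form of that paper. The averaging operator of Section~\ref{sec:low} is Haraux's \cite{Ha}, applied in $y$ instead of $t$. The counterexample uses the ground states, as in \cite{BS}, and the idea of summing them into a holomorphic function comes from Koenig's work on the Grushin heat equation \cite{Ko}.

What is new, to our knowledge, is the multiplier \eqref{A}, which merges the different regimes into one identity, and its combination with averaging in $y$. None of the results just mentioned is assumed below.
\end{rem}

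\section{Reformulation of the problem and outline of the proofs}

Let $\E$ be the space of finite linear combinations of the functions $\varphi_{m,n}(x)e^{iny}$. For $N\ge1$, let $\E_N$ be the subspace in which only indices $|n|>N$ occur. Elements of $\E$ are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. The operators $H^{\pm1}$, $D_y^{\pm1}$ and $e^{-itH}$ are diagonal on $\E_N$, so they preserve this space and commute on it. By density, it is enough to prove \eqref{obs} for $u_0\in\E$.

For $J\subset\T$ we write $\omega_J=(-1,1)\times J$. The heart of the matter is the following estimate for large vertical frequencies.

\begin{prop}\label{prop:high}
For every $T>\Lo$ there are a compact set $J\subset I$, an integer $N\geq1$ and a constant $C$ such that
$$\|v_0\|^2\le C\int_0^T\|e^{-itH}v_0\|^2_{L^2(\omega_J)}\,dt\qquad\text{for all }v_0\in\E_N .$$
\end{prop}

The two outlines below serve only as motivation.

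\subsection{Outline of the non-observability}
If we ignore the boundary, the functions $e^{in(y-t)-nx^2/2}$, $n\ge0$, solve the equation. Their sum is singular only at the point $(x,y)=(0,t)$, which moves at unit speed and can stay in a gap of $\omega$ for any time less than $\Lo$. Section~\ref{sec:neg} turns this into a proof.

\subsection{Outline of the observability}
A state of energy $\lambda$ and vertical frequency $n$ has vertical velocity $2x^2n$. On average this is about $\lambda/n$ if $n^2\gg\lambda$, and about $2n/3$ if $n^2\ll\lambda$. Rather than separating these cases, we add the two inverse velocities, the second with a large weight $K$. This gives $n/\lambda+K/n$, the symbol of
$$G=D_yH^{-1}+KD_y^{-1}.$$
Since $|n|\le\lambda$, the norm of $G$ on $\E_N$ is at most $1+K/N$. If $a(y)$ is the signed distance to the middle of a gap, then $a(y)G$ acts as a clock. Inside the gap its value is confined to an interval of length about $\Lo$, and after a small virial correction it increases at a rate almost $1$ or more. Hence no solution can remain in the gap for much longer than $\Lo$.

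Section~\ref{sec:coer} contains the bounds on $H^{-1}$ that we need. We prove Proposition~\ref{prop:high} in Section~\ref{sec:high}, and add the frequencies $|n|\le N$ in Section~\ref{sec:low}.

\section{Coercivity estimates}\label{sec:coer}

\begin{lem}\label{lem:coer}
Let $v\in\E_N$ and $w=H^{-1}v$. Then
$$\|D_yw\|\le\|v\|,\qquad \|\partial_xw\|\le N^{-1/2}\|v\|,\qquad \|x^2D_y^2w\|\le2\|v\| .$$
\end{lem}

\begin{proof}
By Parseval's identity we may suppose that $w=f(x)e^{iny}$ and $v=g(x)e^{iny}$, where $|n|>N$, $f(\pm1)=0$ and $g=-f''+n^2x^2f$. In this proof the norms are those of $L^2(-1,1)$. Integration by parts gives
$$(g,f)=\|f'\|^2+n^2\|xf\|^2=\big\|f'+|n|xf\big\|^2+|n|\,\|f\|^2 .$$
It follows that $|n|\,\|f\|\le\|g\|$, and then that $\|f'\|^2\le\|g\|\,\|f\|\le\|g\|^2/N$. Next, $-\Re(f'',x^2f)=\|xf'\|^2-\|f\|^2$, so that
$$\|g\|^2=\|f''\|^2+\|n^2x^2f\|^2+2n^2\|xf'\|^2-2n^2\|f\|^2 .$$
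Therefore $\|n^2x^2f\|^2\le\|g\|^2+2n^2\|f\|^2\le3\|g\|^2$.
\end{proof}

\section{Large vertical frequencies: \texorpdfstring{$|D_y|>N$}{|Dy|>N}}\label{sec:high}

Throughout this section $T>\Lo$ is given. We fix $\ell\in(\Lo,T)$, and then $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{eps}
\kappa:=(1-\varepsilon)T-\ell-2\varepsilon>0 .
\end{equation}

\subsection{The multiplier}

\begin{lem}\label{lem:weight}
There are a real function $a\in C^\infty(\T)$ and a compact set $J\subset I$ such that $|a|\le\ell/2$ on $\T$ and $a'=1$ on $\T\setminus J$.
\end{lem}

\begin{proof}
Regard $I$ as a periodic subset of $\R$. Since $\ell>\Lo$, the open intervals of length $\ell$ centered at points of $I$ cover $\R$. Take finitely many of them covering $[0,2\pi]$. Their centers, translated by $2\pi\Z$, form a periodic set of points $y_j\in I$ with $0<y_{j+1}-y_j<\ell$. Define the periodic sawtooth function
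$$s(y)=y-\tfrac12(y_j+y_{j+1})\qquad\text{for }y_j\le y<y_{j+1}.$$
Choose $\zeta\in C^\infty(\T;[0,1])$ with support $J\subset I$ and equal to $1$ near every $y_j$. Then $a=(1-\zeta)s$ has the required properties.
\end{proof}

Put $K=17/\varepsilon$, and fix an integer $N\geq 1$ so large that
\begin{equation}\label{N}
\frac{\ell K}{2N}+\frac1{2\sqrt N}\le\varepsilon .
\end{equation}
On $\E_N$ we define
\begin{equation}\label{A}
A=a(y)\,G+\tfrac12(x-x^3)\,D_xH^{-1},\qquad G=D_yH^{-1}+KD_y^{-1}.
\end{equation}
For $v\in\E_N$, the function $Av$ is smooth on $\overline\Omega$. It vanishes on $\partial\Omega$, because $Gv\in\E_N$ and $x-x^3=0$ at $x=\pm1$. Lemma~\ref{lem:coer} gives $\|Gv\|\le(1+K/N)\|v\|$, and together with \eqref{N} it gives
\begin{equation}\label{bound}
\|Av\|\le\Big(\frac\ell2+\varepsilon\Big)\|v\| .
\end{equation}

\subsection{The positive commutator}

\begin{lem}\label{lem:comm}
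There is a constant $C$ such that, for all $v\in\E_N$,
$$\Re\,(i[H,A]v,v)\ge(1-\varepsilon)\|v\|^2-C\|v\|\,\|v\|_{L^2(\omega_J)} .$$
\end{lem}

\begin{proof}
Let $w=H^{-1}v$ and $p=x^2D_y^2w$, so that
$$-\partial_x^2w=v-p,\qquad x^2D_yGv=p+Kx^2v .$$
For smooth functions $a(y)$ and $\theta(x)$, the Leibniz rule gives
$$i[H,a]=2a'x^2D_y-ia''x^2,\qquad i[H,\theta D_x]=-2\theta'\partial_x^2-2x\theta D_y^2-\theta''\partial_x .$$
We take $\theta=\frac12(x-x^3)$. Since $G$ and $H^{-1}$ commute with $H$, we obtain
\begin{align*}
i[H,aG]v&=2(p+Kx^2v)+R,\\
i[H,\theta D_xH^{-1}]v&=(1-3x^2)(v-p)-(1-x^2)p+3x\partial_xw,
\end{align*}
where
$$R=2(a'-1)(p+Kx^2v)-ia''x^2Gv .$$
In the sum, the terms $2p$ and $-2p$ cancel, and we are left with
\begin{equation}\label{identity}
i[H,A]v=v+(2K-3)x^2v+x\,(4xp+3\partial_xw)+R .
\end{equation}

We now take the inner product with $v$. By Lemma~\ref{lem:coer} we have $\|4xp+3\partial_xw\|\le11\|v\|$. The third term of \eqref{identity} therefore contributes, in absolute value, at most
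$$11\|v\|\,\|xv\|\le\varepsilon\|v\|^2+\frac{31}{\varepsilon}\|xv\|^2\le\varepsilon\|v\|^2+(2K-3)\|xv\|^2 .$$
The last summand is exactly the contribution of the second term of \eqref{identity}. Finally, $R$ vanishes outside $\omega_J$ by Lemma~\ref{lem:weight}, and $\|R\|\le C\|v\|$ by Lemma~\ref{lem:coer}. Hence $|(R,v)|\le C\|v\|\,\|v\|_{L^2(\omega_J)}$, and the lemma follows.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} observability for large vertical frequencies}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $v(t)=e^{-itH}v_0$ with $v_0\in\E_N$, and let $F(t)=\Re\,(Av(t),v(t))$. Both $v$ and $Av$ vanish on $\partial\Omega$, so Green's formula gives $(Av,Hv)=(HAv,v)$. Consequently
$$F'(t)=\Re\,(i[H,A]v(t),v(t)).$$
Integrate Lemma~\ref{lem:comm} over $[0,T]$. Since $\|v(t)\|=\|v_0\|$, we get
$$(1-\varepsilon)T\|v_0\|^2-C\|v_0\|\int_0^T\|v(t)\|_{L^2(\omega_J)}\,dt\le F(T)-F(0)\le(\ell+2\varepsilon)\|v_0\|^2,$$
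where the last inequality comes from \eqref{bound}. By \eqref{eps}, this implies
$$\kappa\|v_0\|\le C\int_0^T\|v(t)\|_{L^2(\omega_J)}\,dt ,$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Small vertical frequencies and the proof of Theorems \ref{thm:obs} and \ref{thm:control}}\label{sec:low}

We keep $J$ and $N$ from Proposition~\ref{prop:high}. The orthogonal projection onto the frequencies $|n|>N$ is not local in $y$, so it cannot be applied inside the observation term. Haraux's operator is an almost local substitute for it.

\begin{lem}\label{lem:haraux}
There are a bounded sequence $(\mu(n))_{n\in\Z}$ and a constant $c>0$ such that $\mu(n)=0$ for $|n|\le N$, $\mu(n)\ge c$ for $|n|>N$, and
\begin{equation}\label{local}
\|\mu(D_y)f\|_{L^2(\omega_J)}\le2^{2N+1}\|f\|_{L^2(\omega)}\qquad\text{for all }f\in L^2(\Omega).
\end{equation}
\end{lem}

\begin{proof}
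Choose $\delta>0$ with $J+[-\delta,\delta]\subset I$, and put $\eta=\delta/(2N+1)$. The average
$$S_kf(x,y)=\frac1{2\eta}\int_{-\eta}^{\eta}e^{-iks}f(x,y+s)\,ds$$
multiplies the $n$-th Fourier mode by $\sigma(\eta(n-k))$, where $\sigma(z)=(\sin z)/z$ and $\sigma(0)=1$. Define
$$\mu(D_y)=\prod_{|k|\le N}(1-S_k),\qquad\text{that is,}\qquad \mu(n)=\prod_{|k|\le N}\big(1-\sigma(\eta(n-k))\big).$$
If $|n|\le N$, the factor with $k=n$ vanishes. If $|n|>N$, every factor is at least $1-\sup_{|z|\ge\eta}\sigma(z)>0$. Finally, $\mu(D_y)$ is the convolution in $y$ with a measure supported in $[-\delta,\delta]$, of total variation at most $2^{2N+1}$. Minkowski's inequality then gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Let $u(t)=e^{-itH}u_0$ with $u_0\in\E$. Write $u=u^\flat+u^\sharp$, where $u^\flat$ collects the frequencies $|n|\le N$ and $u^\sharp$ the others. Both parts are solutions. So is $\mu(D_y)u$, and its initial value lies in $\E_N$. Proposition~\ref{prop:high} and Lemma~\ref{lem:haraux} give
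\begin{equation}\label{sharp}
\begin{split}
c^2\|u^\sharp(0)\|^2\le\|\mu(D_y)u_0\|^2&\le C\int_0^T\|\mu(D_y)u(t)\|^2_{L^2(\omega_J)}\,dt\\
&\le C'\int_0^T\|u(t)\|_{L^2(\omega)}^2\,dt .
\end{split}
\end{equation}
For fixed $t$ and $x$, the function $u^\flat(t,x,\cdot)$ is a trigonometric polynomial of degree at most $N$. On this finite dimensional space, the norms of $L^2(I)$ and $L^2(\T)$ are equivalent. Integrating in $x$ and $t$, and then writing $u^\flat=u-u^\sharp$, we find
$$T\|u^\flat(0)\|^2\le C''\int_0^T\|u^\flat(t)\|^2_{L^2(\omega)}\,dt\le2C''\int_0^T\|u(t)\|^2_{L^2(\omega)}\,dt+2C''T\|u^\sharp(0)\|^2 .$$
Combined with \eqref{sharp}, this proves \eqref{obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
We use the duality argument of \cite{Li}. By Theorem~\ref{thm:obs}, the bounded self-adjoint operator $\Lambda=\int_0^Te^{itH}\mathbf 1_\omega e^{-itH}\,dt$ is coercive, hence invertible. Take $g(t)=-ie^{-itH}\Lambda^{-1}u_0$. Duhamel's formula gives
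$$e^{iTH}u(T)=u_0-i\int_0^Te^{itH}\mathbf 1_\omega g(t)\,dt=u_0-\Lambda\Lambda^{-1}u_0=0 ,$$
as required.
\end{proof}

\section{Failure of observability for \texorpdfstring{$T\le\Lo$}{T <= L(omega)}}\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Suppose first that $T<\Lo$. After a translation in $y$, we may assume that the arc $[-\delta,T+\delta]$ does not meet $I$, for some $\delta>0$. For $0<r<1$, set
$$U_r(t,x,y)=\sum_{n\ge0}r^ne^{in(y-t)-nx^2/2}=\frac1{1-re^{i(y-t)-x^2/2}} .$$
Since $(-\partial_x^2+n^2x^2)e^{-nx^2/2}=ne^{-nx^2/2}$, we have $(i\partial_t-H)U_r=0$ pointwise. For $0\le r\le1$, the denominator vanishes only when $r=1$, $x=0$ and $y=t$ in $\T$. It follows that, uniformly in $r$,
\begin{itemize}
\item[(a)] $U_r$ and $\partial_xU_r$ are bounded on $\{\frac12\le|x|\le1\}$;
\item[(b)] $U_r$ is bounded on $[0,T]\times\omega$, where $y$ and $t$ are at distance at least $\delta$ in $\T$.
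\end{itemize}

Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $u_r(t)=e^{-itH}(\chi U_r(0))$. The smooth function $\chi(x)U_r$ satisfies the boundary condition, and
$$(i\partial_t-H)(\chi U_r)=\chi''U_r+2\chi'\partial_xU_r$$
is uniformly bounded by (a). Duhamel's formula gives $\|u_r(t)-\chi U_r(t)\|\le C$ for $t\in[0,T]$, with $C$ independent of $r$. In view of (b),
$$\sup_{0<r<1}\int_0^T\|u_r(t)\|^2_{L^2(\omega)}\,dt<\infty .$$
On the other hand, by Parseval's identity,
$$\|u_r(0)\|^2\ge2\pi\sum_{n\ge1}r^{2n}\int_{-1/2}^{1/2}e^{-nx^2}\,dx\ge2\pi e^{-1/4}\sum_{n\ge1}\frac{r^{2n}}{\sqrt n},$$
which tends to infinity as $r\to1$. The normalized data $u_r(0)/\|u_r(0)\|$ prove the theorem for $T<\Lo$.

Finally let $T=\Lo$, and let $0<\tau<T$. If $\|u_0\|=1$, conservation of the norm shows that the interval $[T-\tau,T]$ contributes at most $\tau$ to the integral in the statement. Applying the first case with the time $T-\tau$, we see that the infimum is at most $\tau$. Since $\tau$ is arbitrary, it is zero.
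\end{proof}

\end{document}
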